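# On the barycentric constants of $L_q$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a problem of Naor and Oleszkiewicz: how well can two independent random vectors be approximated by one common point, relative to the $p$-th moment of the distance between them? We find the optimal constant for $\ell_\infty$, which they left open, and for $L_1$ when $1\le p\le 2$. For $L_q$ we determine it up to a universal factor when $p\le q$, and up to a factor $C^{p/q}$ when $p\ge q$. Its exponential rate is the root of an explicit equation, and decreases from $3/2$ to $(1+\sqrt2)/2$ as $p/q$ goes from $0$ to $1$. The proofs use a weighted inequality on the line, a change of density, and the negative definiteness of the $L_1$ distance.

## 1. Introduction

Inequalities for the distances between independent random points are a basic tool in metric geometry. They characterize the metrics that arise from Hilbert space [7], and they obstruct embeddings [2]. In a Hadamard space, any two independent finitely supported random points satisfy
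$$\inf_z\mathbb E\big[d(X,z)^2+d(Y,z)^2\big]\le\mathbb E\,d(X,Y)^2 ,$$
and this inequality generates a hierarchy of quadratic metric inequalities [1]. Naor and Oleszkiewicz [6] asked for the best constant in its analogue for Banach spaces.

All spaces below are real. We write $L_q=L_q[0,1]$, and $1\le p<\infty$ throughout.

**Definition 1.1 (Barycentric constant).** For $p$-integrable random vectors $X,Y$ in a Banach space $F$, put
$$J_p(X,Y)=\inf_{z\in F}\mathbb E\big[\|X-z\|^p+\|Y-z\|^p\big].$$
The barycentric constant $\mathfrak b_p(F)$ is the least $b$ such that $J_p(X,Y)\le b\,\mathbb E\|X-Y\|^p$ whenever $X$ and $Y$ are independent.

It is proved in [6, Theorem 1.1] that every Banach space satisfies
$$\mathfrak b_p(F)\le 3^p/2^{p-1},\tag{1.1}$$
and that this is sharp along a sequence of hyperplanes in $\ell_\infty^{2n}$. By [6, Theorem 1.2], $\mathfrak b_p(L_q)=2^{2-p}$ when $p\le q\le2$. For the other exponents, that theorem gives upper bounds whose $p$-th roots tend to $3/2$ as $p,q\to\infty$. For $q=1$ it gives $\mathfrak b_p(L_1)\le 1+2^{p-1}$.

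Two questions are raised in [6]. The first asks for $\mathfrak b_p(\ell_\infty)$. The hyperplane examples do not decide it, because a larger space offers more choices of $z$. The second asks for $\mathfrak b_p(L_q)$ in the whole range of exponents. Our answers involve the following function.

**Definition 1.2 (Rate).** For $\tau\in[0,1]$, let $\varrho(\tau)$ be the unique solution $r>1$ of
$$(2r)^{\tau}(2r-2)=1,\qquad\text{equivalently}\qquad 4r(r-1)=(2r)^{1-\tau}.\tag{1.2}$$

The function $\varrho$ decreases strictly from $\varrho(0)=3/2$ to $\varrho(1)=\beta:=(1+\sqrt2)/2$.

**Theorem 1.3.** *Let $1\le p,q<\infty$.*

*(a) $\mathfrak b_p(\ell_\infty)=3^p/2^{p-1}$. The same value holds for every Banach space without finite cotype.*

*(b) The constants of $L_q$ satisfy*
$$\tfrac14\,\varrho(p/q)^p\ \le\ \mathfrak b_p(L_q)\ \le\ 576\,\varrho(p/q)^p\qquad\text{if } p\le q,\tag{1.3}$$
$$\tfrac12\,\beta^p\ \le\ \mathfrak b_p(L_q)\ \le\ 24^{p/q}\,\beta^p\qquad\text{if } p\ge q.\tag{1.4}$$

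*(c) $\mathfrak b_p(L_1)=2$ for $1\le p\le2$.*

Part (a) is Proposition 2.3. The lower bounds in (b) are Proposition 2.4, and the upper bounds are Theorems 3.3 and 3.4. Part (c) is Theorem 4.2. From (b) we obtain, uniformly in $p$ and $q$,
$$\mathfrak b_p(L_q)^{1/p}=\varrho\big(\min\{1,p/q\}\big)+O\Big(\frac1{\min\{p,q\}}\Big).$$
Thus the rate $3/2$ of the earlier upper bounds is correct only when $p/q\to0$.

The upper bounds in [6] use the center $z=\frac12(\mathbb EX+\mathbb EY)$, which cannot reach the rate in (b) (see Remark 3.5). We choose the center one coordinate at a time, with weights that depend on the norms of the whole vectors. For (c), we represent the $L_1$ distance as a squared Hilbert distance, and we move the center along the segment between the two means according to the two Hilbert variances.

Theorem 1.3 settles the first question of [6]. It answers the second exactly in the range (c), and otherwise only up to the factors in (b). The exact value for general $(p,q)$ remains open. So does the exponential rate when $q$ is fixed and $p\to\infty$, which can exceed $\beta$ (see Remark 2.5).

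Section 2 contains a reduction to finite dimensions and the examples. Section 3 proves the upper bounds in (b), and Section 4 treats $L_1$. Two inequalities for the power function are collected in the Appendix. Table 1 lists the recurring symbols.

**Table 1: Notation**

| Symbol | Meaning |
|---|---|
| $J_p(X,Y)$, $\mathfrak b_p(F)$ | the cost of the best center, and the barycentric constant |
| $X'$, $Y'$ | independent copies of $X$, $Y$ |
| $\varrho(\tau)$, $\beta$ | the rate in (1.2), and its value at $\tau=1$ |
| $e_i$, $\mathbf 1$ | the coordinate vectors of $\mathbb R^n$, and their sum |

## 2. Symmetric pairs and lower bounds

We first record two general facts, and then construct the examples.

### 2.1. Two reductions

**Proposition 2.1.** *To prove $\mathfrak b_p(L_q)\le b$, it suffices to prove $J_p(X,Y)\le b\,\mathbb E\|X-Y\|^p$ for all $n$ and all independent finitely supported $X,Y$ in $\ell_q^n$.*

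**Proof.** By Minkowski's inequality, both $J_p(X,Y)^{1/p}$ and $(\mathbb E\|X-Y\|^p)^{1/p}$ are continuous in $X$ and $Y$ for the $L_p$ norm. We may therefore replace $X$ and $Y$ by functions of $X$ and of $Y$ that take finitely many values, all of them simple functions. These values lie in an isometric copy of some $\ell_q^n$. Restricting $z$ to this copy can only increase the infimum. ∎

**Proposition 2.2.** *If $X$ is a $p$-integrable random vector in $F$ that is not almost surely zero, then*
$$\mathfrak b_p(F)\ge\frac{2\,\mathbb E\|X\|^p}{\mathbb E\|X+X'\|^p}.\tag{2.1}$$

**Proof.** Take $Y=-X'$. By convexity, every $z\in F$ satisfies
$$\mathbb E\|X-z\|^p+\mathbb E\|Y-z\|^p=\mathbb E\big[\|X-z\|^p+\|X+z\|^p\big]\ge2\,\mathbb E\|X\|^p .$$
∎

The right side of (2.1) depends only on the linear span of the values of $X$. Such examples therefore remain valid in every larger space.

### 2.2. The examples

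Like the examples in [6, Section 2], ours have one large coordinate in a random position. The pair is symmetric, however, and we allow $\|X-Y\|$ to be large on an event of small probability.

**Proposition 2.3.** *If $F=\ell_\infty$, or more generally if $F$ has no finite cotype, then $\mathfrak b_p(F)=3^p/2^{p-1}$.*

**Proof.** Let $I$ and $I'$ be independent and uniform on $\{1,\dots,n\}$. In $\ell_\infty^n$, put $X=2e_I-\frac12\mathbf 1$ and $X'=2e_{I'}-\frac12\mathbf 1$. Then $\|X\|=3/2$. Moreover $\|X+X'\|=1$ if $I\ne I'$, and $\|X+X'\|=3$ if $I=I'$. Hence the ratio in (2.1) is at least
$$\frac{2(3/2)^p}{1+3^p/n}.$$
Letting $n\to\infty$ and using (1.1) proves the claim for $\ell_\infty$.

By the Maurey–Pisier theorem [5], a space without finite cotype contains a $(1+\varepsilon)$-isomorphic copy of $\ell_\infty^n$ for every $n$ and every $\varepsilon>0$. Passing to such a copy changes the ratio by a factor of at most $(1+\varepsilon)^p$. ∎

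**Proposition 2.4.** *If $p\le q$, then $\mathfrak b_p(L_q)\ge\frac14\varrho(p/q)^p$. For every $p$ and every nonzero Banach space $F$, we have $\mathfrak b_p(F)\ge\frac12\beta^p$.*

**Proof.** Let $\tau=p/q\le1$, and put
$$r=\varrho(\tau),\qquad n=\lceil(2r)^p\rceil,\qquad h=n^{-1/q}.$$
Since $(2r)^p>2$, we have $(2r)^p\le n\le\frac32(2r)^p$. By (1.2),
$$(2/3)^{1/q}(2r-2)\le h\le2r-2.\tag{2.2}$$
In $\ell_q^n$, put $X=(1+h)e_I-\frac h2\mathbf 1$. Its $I$-th coordinate is $1+h/2$, which is at least $(2/3)^{1/q}r$. Thus $\|X\|^p\ge\frac23r^p$.

If $I\ne I'$, then $X+X'$ has two coordinates equal to $1$, and the others equal $-h$. So $\|X+X'\|^q\le3$. If $I=I'$, then $\|X+X'\|^q\le(2+h)^q+1$. Since $\tau\le1$, the bound (2.2) gives
$$\mathbb E\|X+X'\|^p\le3+\frac{(2r)^p+1}{n}\le5 .$$
The ratio in (2.1) is therefore at least $\frac4{15}r^p$.

For the second claim, let $X$ be real valued. Let it equal $2\beta^2$ with probability $(2\beta)^{-p}$, and $-\frac12$ otherwise. Then $\mathbb E|X|^p\ge\beta^p$. Since $4\beta^2=4\beta+1$, the sum $X+X'$ takes the values $-1$, $2\beta$ and $4\beta^2$. Their probabilities are at most $1$, $2(2\beta)^{-p}$ and $(2\beta)^{-2p}$, respectively. Hence $\mathbb E|X+X'|^p\le4$, and (2.1) applies. ∎

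**Remark 2.5.** The factor $24^{p/q}$ in (1.4) cannot be replaced by a universal constant. Let $\gamma=(1+\sqrt5)/2$, and let $w_1,\dots,w_n\in L_1$ be Rademacher functions. In $\mathbb R\oplus_1L_1$, which is isometric to a subspace of $L_1$, let $X=(\frac12,\gamma w_I)$ with probability $\gamma^{-p}$, and $X=(-\frac12,0)$ otherwise.

Outside an event of probability at most $1/n$, the norm $\|X+X'\|$ equals $1$, $\gamma$ or $1+\gamma=\gamma^2$, according as none, one or both of the summands are of the first type. Letting $n\to\infty$ in (2.1) gives
$$\mathfrak b_p(L_1)\ge\tfrac12\Big(1+\frac1{2\gamma}\Big)^p,\qquad\text{where}\quad 1+\frac1{2\gamma}>1.3>\beta .$$

## 3. Upper bounds by a change of density

We prove an inequality on the line for measures of mass at most one. It passes to $\ell_q^n$ by summation. We then reach the exponent $p$ by reweighting the laws of $X$ and $Y$, in the spirit of Maurey's factorization arguments [4].

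### 3.1. A weighted inequality

**Lemma 3.1.** *Let $q\ge1$, $r>1$ and $V=4r(r-1)$. Let $\mu,\nu$ be finitely supported positive measures on $\mathbb R$, each of mass at most one. For $x_0,y_0\in\mathbb R$, put*
$$M=\int|x-y_0|^q\,d\mu+\int|y-x_0|^q\,d\nu+|x_0-y_0|^q+V^{-q}\iint|x-y|^q\,d\mu(x)\,d\nu(y).$$
*Then some $z\in\mathbb R$ satisfies*
$$\int|x-z|^q\,d\mu+\int|y-z|^q\,d\nu\le6r^qM.$$

**Proof.** If $M=0$, take $z=x_0=y_0$. Otherwise, by scaling and reflection, assume that $M=1$ and $x_0\le y_0$. For $z\in[x_0,y_0]$, define
$$\Phi(z)=\int_{x>y_0}(x-z)^q\,d\mu,\qquad\Psi(z)=\int_{y<x_0}(z-y)^q\,d\nu .$$
We claim that
$$\min\{\Phi(z),\Psi(z)\}\le2r^q\qquad\text{for every }z\in[x_0,y_0].\tag{3.1}$$

Suppose that this fails at $z$. Put $s=y_0-z$ and $t=z-x_0$, so that $s+t\le1$. Let
$$E=\{x>y_0:\ x-z>r(x-y_0)\},\qquad E'=\{y<x_0:\ z-y>r(x_0-y)\}.$$
The points outside $E$ contribute at most $r^q\int|x-y_0|^qd\mu\le r^q$ to $\Phi(z)$. The same reasoning applies to $E'$ and $\Psi(z)$. Thus
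$$\int_E(x-z)^q\,d\mu>r^q,\qquad\int_{E'}(z-y)^q\,d\nu>r^q.\tag{3.2}$$
For $x\in E$ and $y\in E'$, write $\xi=x-z$ and $\eta=z-y$. The definitions of $E$ and $E'$ give $(r-1)\xi<rs$ and $(r-1)\eta<rt$. In particular $s,t>0$, and
$$x-y=\xi\eta\Big(\frac1\xi+\frac1\eta\Big)\ge\frac{r-1}{r}\Big(\frac1s+\frac1t\Big)\xi\eta\ge\frac{4(r-1)}r\,\xi\eta .$$
Integrating the $q$-th power over $E\times E'$ and using (3.2), we get
$$\iint|x-y|^q\,d\mu\,d\nu>\Big(\frac{4(r-1)}r\Big)^qr^{2q}=V^q .$$
This contradicts $M=1$, and proves (3.1).

The closed sets $\{\Phi\le2r^q\}$ and $\{\Psi\le2r^q\}$ therefore cover $[x_0,y_0]$. The first contains $y_0$ and the second contains $x_0$. By connectedness, they have a common point $z$.

It remains to bound the rest of the two integrals. If $x\le y_0$, then $|x-z|\le\max\{|x-y_0|,|x_0-y_0|\}$. If $y\ge x_0$, then $|y-z|\le\max\{|y-x_0|,|x_0-y_0|\}$. As the masses are at most one, these points contribute at most $2M=2$ in total. The whole sum is at most $4r^q+2\le6r^q$. ∎

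Applying the lemma to each coordinate and adding the results gives the vector form.

**Proposition 3.2.** *Lemma 3.1 holds in $\ell_q^n$, with the norm in place of the absolute value and with the same constant.*

For the rest of this section, $X$ and $Y$ are independent and finitely supported in $\ell_q^n$, as Proposition 2.1 allows. The case $X=Y$ almost surely is trivial, so we normalize $\mathbb E\|X-Y\|^p=1$. Averaging over an independent copy of $(X,Y)$, we find points $x_0,y_0$ such that
$$\mathbb E\|X-y_0\|^p+\mathbb E\|Y-x_0\|^p+\|x_0-y_0\|^p\le3.\tag{3.3}$$
Let $z_0$ attain the infimum defining $J_p(X,Y)$, and put $R=J_p(X,Y)^{1/p}>0$.

### 3.2. The case $p\le q$

**Theorem 3.3.** *If $p\le q$, then $R^p\le576\,\varrho(p/q)^p$.*

**Proof.** Write $\tau=p/q$ and $\varrho=\varrho(\tau)$. We may assume $R>\varrho$. Define
$$\alpha(x)=\max\Big\{1,\|x-y_0\|,\frac{\|x-z_0\|}R\Big\},\qquad\alpha'(y)=\max\Big\{1,\|y-x_0\|,\frac{\|y-z_0\|}R\Big\}.$$
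By (3.3) and the definition of $R$,
$$\mathbb E\,\alpha(X)^p+\mathbb E\,\alpha'(Y)^p\le2+3+1=6.\tag{3.4}$$
Let $\mu$ and $\nu$ be the laws of $X$ and $Y$, multiplied by $\alpha^{p-q}$ and $\alpha'^{\,p-q}$ respectively. Both have mass at most one. Choose $r>1$ so that
$$V=4r(r-1)=(2R)^{1-\tau}.$$

We estimate the quantity $M$ in Proposition 3.2. Since $\|x-y_0\|\le\alpha(x)$, we have $\int\|x-y_0\|^qd\mu\le\mathbb E\|X-y_0\|^p$, and similarly for $\nu$. Also, (3.3) gives $\|x_0-y_0\|^q\le3^{1/\tau-1}\|x_0-y_0\|^p$. Hence the first three terms of $M$ add up to at most $3^{1/\tau}$.

For the last term, the triangle inequality through $z_0$ gives
$$\|x-y\|\le R\big(\alpha(x)+\alpha'(y)\big)\le2R\,\alpha(x)\alpha'(y).$$
Therefore
$$\iint\|x-y\|^q\,d\mu\,d\nu\le(2R)^{q-p}\,\mathbb E\|X-Y\|^p=V^q .$$
So $M\le3^{1/\tau}+1$, and $M^\tau\le4$.

Let $z$ be the point given by Proposition 3.2. By Hölder's inequality and (3.4),
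$$R^p\le\mathbb E\|X-z\|^p+\mathbb E\|Y-z\|^p\le6^{1-\tau}\Big(\int\|x-z\|^qd\mu+\int\|y-z\|^qd\nu\Big)^{\tau}\le24\,r^p.\tag{3.5}$$

Finally, we compare $r$ with $\varrho$. Since $R>\varrho$, equation (1.2) shows that $r\ge\varrho$. Consequently $(r-1)/(\varrho-1)\ge r/\varrho$, and
$$\Big(\frac r\varrho\Big)^2\le\frac{r(r-1)}{\varrho(\varrho-1)}=\Big(\frac R\varrho\Big)^{1-\tau}\le\frac R\varrho .$$
Inserting this in (3.5) gives $(R/\varrho)^p\le24\,(R/\varrho)^{p/2}$, which is the claim. ∎

### 3.3. The case $p\ge q$

In this range the weights come from the optimality of $z_0$.

**Theorem 3.4.** *If $p\ge q$, then $R^p\le24^{p/q}\beta^p$.*

**Proof.** Put $A(x)=(\|x-z_0\|/R)^{p-q}$, with $A=1$ when $p=q$. Let $\mu$ and $\nu$ be the laws of $X$ and $Y$, multiplied by $A$. Each of $A(X)$ and $A(Y)$ has norm at most one in $L_{p/(p-q)}$. In particular, $\mu$ and $\nu$ have mass at most one.

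Consider the convex function
$$H(z)=\int\|x-z\|^q\,d\mu+\int\|y-z\|^q\,d\nu .$$
By the chain rule, its one-sided directional derivatives at $z_0$ are a fixed positive multiple of those of $z\mapsto\mathbb E\|X-z\|^p+\mathbb E\|Y-z\|^p$. They are therefore nonnegative, and
$$\min H=H(z_0)=R^q .$$

Apply Proposition 3.2 with $r=\beta$, for which $V=1$. By Hölder's inequality, the concavity of $t\mapsto t^{q/p}$, and (3.3), the first three terms of $M$ add up to at most
$$\big(\mathbb E\|X-y_0\|^p\big)^{q/p}+\big(\mathbb E\|Y-x_0\|^p\big)^{q/p}+\big(\|x_0-y_0\|^p\big)^{q/p}\le3 .$$
By independence, $A(X)A(Y)$ also has norm at most one in $L_{p/(p-q)}$. Hence the last term of $M$ satisfies
$$\mathbb E\big[A(X)A(Y)\|X-Y\|^q\big]\le1 .$$
We conclude that $R^q\le24\beta^q$. ∎

Theorems 3.3 and 3.4, together with Proposition 2.4, prove Theorem 1.3(b).

**Remark 3.5.** It is shown in [6, Section 2] that, for $q\ge2$, some subspace $F\subset L_q$ satisfies $\mathfrak b_q(F)\ge\frac cq(3/2)^q$, where $c>0$ is universal. By (1.4), the whole space has $\mathfrak b_q(L_q)\le24\beta^q$. So no rule that chooses $z$ in the linear span of the values of $X$ and $Y$ can attain the correct rate.

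## 4. The case of $L_1$

We now prove Theorem 1.3(c). The center will be a convex combination of the two means, so its distance to a point is bounded by an average of distances. These averages are explicit because the $L_1$ distance is a negative definite kernel.

### 4.1. Conditional mean distances

Let $T:\ell_1^n\to L_2(\mathbb R;\mathbb R^n)$ send $x$ to the function with components
$$t\mapsto\mathbf 1_{\{t<x_i\}}-\mathbf 1_{\{t<0\}}.$$
Writing $|\cdot|$ for the Hilbert norm, we have $\|x-y\|=|Tx-Ty|^2$. This is the classical representation behind the negative definiteness of the distance; see [7, 2].

Let $X,Y$ be independent and finitely supported in $\ell_1^n$, and put $D=\|X-Y\|$. Define
$$U=TX-\mathbb E\,TX,\qquad W=TY-\mathbb E\,TY,\qquad\Delta=\mathbb E\,TX-\mathbb E\,TY,$$
$$u=\mathbb E|U|^2,\qquad w=\mathbb E|W|^2,\qquad\delta=|\Delta|^2,\qquad\eta=u-w .$$
We need four conditional expectations:
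$$g=\mathbb E[D\mid X],\quad g'=\mathbb E\big[\|X-X'\|\mid X\big],\quad h=\mathbb E[D\mid Y],\quad h'=\mathbb E\big[\|Y-Y'\|\mid Y\big].$$

**Lemma 4.1.** *We have $\mathbb ED=u+w+\delta$, and*
$$\mathbb E(g-g')=\delta-\eta,\qquad\mathbb E(g-g')^2\le4u\delta+(\delta-\eta)^2,$$
$$\mathbb E(h-h')=\delta+\eta,\qquad\mathbb E(h-h')^2\le4w\delta+(\delta+\eta)^2.$$

**Proof.** Since $D=|\Delta+U-W|^2$, we have $g=|\Delta+U|^2+w$. Likewise $g'=|U|^2+u$. Hence $\mathbb ED=u+w+\delta$, and
$$g-g'=2\langle\Delta,U\rangle+\delta-\eta .$$
The variable $\langle\Delta,U\rangle$ is centered, and its second moment is at most $u\delta$. This proves the first line. Exchanging $X$ and $Y$ gives the second. ∎

### 4.2. The choice of the center

**Theorem 4.2.** *If $1\le p\le2$, then $\mathfrak b_p(L_1)=2$.*

**Proof.** For the lower bound, let $X=\pm(1,1)$ and $Y=\pm(1,-1)$ in $\ell_1^2$, with independent uniform signs. Then $\|X\|=\|Y\|=\|X-Y\|=2$. Both laws are symmetric, so $z=0$ is an optimal center in any larger space. The ratio is $2$.

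For the upper bound, use Proposition 2.1 and the notation above. If $S:=u+w=0$, then $X$ and $Y$ are constant and the claim is clear. Otherwise normalize $\mathbb ED=S+\delta=1$, and choose
$$\theta=\frac wS,\qquad z=\theta\,\mathbb EX+(1-\theta)\,\mathbb EY .$$
By convexity of the norm,
$$\|X-z\|\le f_1:=g-\theta(g-g'),\qquad\|Y-z\|\le f_2:=h-(1-\theta)(h-h').$$

Put $B(t)=t^p-1-p(t-1)$. Since $\mathbb Eg=1$, Lemmas A.2 and 4.1 give
$$
\begin{aligned}
\mathbb Ef_1^p&=1-p\theta(\delta-\eta)+\mathbb EB(f_1)\\
&\le1-p\theta(\delta-\eta)+2(\mathbb Eg^p-1)+p\theta^2\big(4u\delta+(\delta-\eta)^2\big).
\end{aligned}
$$
The same estimate holds for $f_2$, with $(\theta,\eta,g,u)$ replaced by $(1-\theta,-\eta,h,w)$. Adding the two estimates and applying Lemma A.1, we obtain
$$\mathbb Ef_1^p+\mathbb Ef_2^p\le2\,\mathbb ED^p-p\,\Xi,\tag{4.1}$$
where
$$\Xi=\big[\theta(\delta-\eta)+(1-\theta)(\delta+\eta)\big]-4\delta\big[\theta^2u+(1-\theta)^2w\big]-\big[\theta^2(\delta-\eta)^2+(1-\theta)^2(\delta+\eta)^2\big].$$

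Our choice of $\theta$ gives $1-2\theta=\eta/S$. The three brackets are therefore equal to
$$\delta+\frac{\eta^2}S,\qquad\frac{uw}S=\frac14\Big(S-\frac{\eta^2}S\Big),\qquad\big(\theta^2+(1-\theta)^2\big)(\delta^2+\eta^2)+\frac{2\delta\eta^2}S .$$
Using $S+\delta=1$, we find
$$\Xi=\delta(1-S)+\frac{(1-\delta)\eta^2}S-\big(\theta^2+(1-\theta)^2\big)(\delta^2+\eta^2)=2\theta(1-\theta)(\delta^2+\eta^2)\ge0 .$$
By (4.1), $J_p(X,Y)\le2\,\mathbb E\|X-Y\|^p$. ∎

**Remark 4.3.** The same four points in $\ell_q^2$ give $\mathfrak b_p(L_q)\ge2^{1-p+p/q}$. For $q\le p\le2$, this bound is exact on two sides of the range: for $p=q$ by [6], and for $q=1$ by Theorem 4.2. We do not know whether it is exact in between.

## A. Appendix: two inequalities for the power function

Let $1\le p\le2$, and put $\mathcal B(s,t)=s^p-t^p-pt^{p-1}(s-t)$ for $s,t\ge0$. When $p=1$ this function vanishes and both lemmas below are immediate, so we assume $p>1$ in the proofs. For $s,t>0$, Taylor's formula gives
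$$\mathcal B(s,t)=p(p-1)\int_0^1(1-y)\,\frac{(s-t)^2}{\big((1-y)t+ys\big)^{2-p}}\,dy.\tag{A.1}$$

The first lemma is a consequence of a convexity principle of Latała and Oleszkiewicz [3]. We include the short proof.

**Lemma A.1.** *Let $D\ge0$ be a function of two independent finitely supported variables $X,Y$, with $\mathbb ED=1$. Then $g=\mathbb E[D\mid X]$ and $h=\mathbb E[D\mid Y]$ satisfy*
$$(\mathbb Eg^p-1)+(\mathbb Eh^p-1)\le\mathbb ED^p-1 .$$

**Proof.** For $c>0$, the function $(a,c)\mapsto a^2/c$ is convex, and it is nonincreasing in $c$. The function $b\mapsto b^{2-p}$ is concave. Hence $a^2/b^{2-p}$ is jointly convex for $b>0$. By (A.1) and continuity, $\mathcal B$ is jointly convex on $[0,\infty)^2$.

Now $\mathbb E[D-g\mid X]=0$, and $\mathbb E[g\mid Y]=1$ by independence. Jensen's inequality, conditionally on $Y$, yields
$$\mathbb ED^p-\mathbb Eg^p=\mathbb E\,\mathcal B(D,g)\ge\mathbb E\,\mathcal B(h,1)=\mathbb Eh^p-1 .$$
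∎

**Lemma A.2.** *The function $B(t)=\mathcal B(t,1)$ satisfies $B(s)\le2B(t)+p(s-t)^2$ for all $s,t\ge0$.*

**Proof.** By (A.1), $B(t)=k(t)(t-1)^2$, where $k$ is nonincreasing, $k(0)=p-1$ and $k(1)=p(p-1)/2$. We distinguish three cases.

If $t\le1$, then the Cauchy–Schwarz inequality gives
$$2B(t)+p(s-t)^2\ge p\big[(p-1)(t-1)^2+(s-t)^2\big]\ge(p-1)(s-1)^2\ge B(s).$$

If $t>1$ and $s\le t$, there are two possibilities. For $s\ge1$ we have $B(s)\le B(t)$. For $s<1$ we have $B(s)\le(s-1)^2\le(s-t)^2$.

If $1<t<s$, then $k(s)\le k(t)\le p/2$, and
$$B(s)\le k(t)\big[2(t-1)^2+2(s-t)^2\big]\le2B(t)+p(s-t)^2 .$$
∎
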